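# Photon Exchange in Ellipsoidal and Parabolic Cavities beyond Linearized Semiclassics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spontaneous emission by two-level atoms with axial dipoles at the foci of ellipsoidal and parabolic cavities. For an ellipsoid we derive a photon path representation that keeps the full Coulomb phase of the field modes, and we prove an error bound for it. The bound is uniform in the shape of the cavity and grows only linearly in time. For a parabola we give an exact expression for the decay rate at every focal length. It shows that the known semiclassical formula overestimates the effect of a distant mirror by a diverging logarithmic factor. Finally we prove that diffraction can dominate the photon exchange at arbitrarily short wavelengths. In suitably tuned, arbitrarily elongated ellipsoids the excitation is transferred with more than 96% of the probability reached by perfect imaging, although the geometric optical prediction tends to zero.

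## I. Introduction

Deep focusing mirrors couple an atom to light from almost the whole solid angle. This makes them attractive for exchanging quantum information between distant atoms [1]. Many field modes take part in such an exchange, and a natural description is a sum over photon paths [2]. Alber et al. developed such a representation for a parabolic mirror [3], and Alber and Trautmann extended it to two atoms at the foci of a prolate ellipsoid [4,5]. Related work treats opposing parabolic mirrors [6] and the numerical evaluation of decay rates from the vector modes of a parabola [7].

The explicit path amplitudes of Refs. [3–5] rest on a linearization of the quantization conditions, which was supported by numerical comparisons but not by an error estimate. These works conclude that transfer is inefficient in elongated cavities [4], and that diffractive paths matter only if a length of the cavity is a few wavelengths [5].

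Here we remove the linearization and bound the remaining error (Secs. III and IV). We then replace the semiclassical decay rate of the parabola by an exact one (Sec. V), and show that both conclusions just quoted fail at a family of diffractive resonances (Sec. VI).

Several ingredients are known. The separated modes, their focal weight and the use of Poisson summation are taken from Refs. [3,5]. Gamma-function phases near a separatrix are familiar from singular Bohr–Sommerfeld rules [8] and from elliptic billiards [9], and the associated revivals have been studied in one dimension [10]. Laguerre expansions of the field in a paraboloid go back to Pinney [11].

## II. The atom-field model

We put $\hbar=c=1$. Two atoms with transition frequency $k_0$ and free-space decay rate $\Gamma_0$ sit at the foci $\mathbf x_1,\mathbf x_2$ of an ideally conducting prolate ellipsoid. Their dipoles point along its axis $z$. The foci are a distance $d$ apart, and each is a distance $f$ from the nearest vertex. We write $\tau=d+2f$ and $\ell=\min(d,f)$.

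Let $|a\rangle$ be the state with atom $a$ excited, and $|j\rangle$ the state with one photon in the real normalized mode $\mathbf g_j$ of frequency $k_j$. In the dipole and rotating-wave approximations,

$$\hat H=\sum_j(k_j-k_0)|j\rangle\langle j|+\sum_{a,j}c_{aj}\big(|a\rangle\langle j|+|j\rangle\langle a|\big),$$

$$c_{aj}=\Big(\frac{3\pi\Gamma_0k_j}{2k_0^3}\Big)^{1/2}g_{j,z}(\mathbf x_a)\,\chi\Big(\frac{k_j-k_0}{B}\Big).$$

This is the model of Ref. [4], with the ultraviolet cutoff that its mode sums require made explicit. The function $0\le\chi\le1$ is fixed, smooth and even. It equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Any bandwidth $1/\tau\le B\le k_0/2$ is allowed.

Initially atom 1 is excited. The combinations $b_\pm=b_1\pm b_2$ of the atomic amplitudes have the Laplace transforms

$$\tilde b_\pm(s)=\frac1{s+A^{11}(s)\pm A^{12}(s)},\qquad A^{ab}(s)=\sum_j\frac{c_{aj}c_{bj}}{s+i(k_j-k_0)}.\tag{1}$$

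We use the parameters

$$\delta=\frac1{k_0\ell}<1,\qquad \mathcal L=\ln(k_0\tau),\qquad\alpha_0=C_0\mathcal L,\qquad\varepsilon=\mathcal L^p\delta ,$$

where $C_0$, and then $p$, are sufficiently large absolute constants. In Secs. III and IV we assume that $\varepsilon$ is below a small absolute constant. The symbols $\lesssim$ and $\tilde O$ allow a factor $C\mathcal L^C$, with $C$ independent of the cavity and of $p$.

## III. Mode functions and their uniform approximation

Only axisymmetric transverse magnetic modes have $g_z\ne0$ on the axis. Define $r_1\in(0,f)$ and $r_2\in(0,d)$ so that the distances from the foci are $r_1+r_2$ and $r_1+d-r_2$. The distance $\rho$ from the axis then obeys $\rho^2=4r_1(r_1+d)r_2(d-r_2)/d^2$. The modes are [5]

$$\mathbf g=\frac1{k\sqrt{\mathcal N}}\nabla\times\Big(\frac{U(r_1)V(r_2)}\rho\,\mathbf e_\varphi\Big),$$

$$\begin{aligned}U''+\Big[k^2-\frac{2k\alpha d}{r_1(r_1+d)}\Big]U&=0,& U(0)&=U'(f)=0,\\ V''+\Big[k^2+\frac{2k\alpha d}{r_2(d-r_2)}\Big]V&=0,& V(0)&=V(d)=0,\end{aligned}\tag{2}$$

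with a real separation constant $\alpha$. These modes are orthogonal and exhaust this class, as one sees by expanding in the Sturm–Liouville eigenfunctions $V$ at fixed $k$. The norm of the magnetic field and the limit $\rho\to0$ give

$$\mathcal N=\pi d\iint U^2V^2\Big[\frac1{r_1(r_1+d)}+\frac1{r_2(d-r_2)}\Big]dr_1dr_2,\qquad g_z(\mathbf x_1)=\frac{U'(0)V'(0)}{2k\sqrt{\mathcal N}}.\tag{3}$$

Furthermore $g_z(\mathbf x_2)=\pm g_z(\mathbf x_1)$ for $V$ even or odd about $d/2$.

A mode is determined by the numbers of nodes of $U$ and $V$. Indeed, by Sturm comparison, raising $k$ at fixed node number requires $k\alpha$ to rise for $U$ and to fall for $V$.

In the variable $x=kr$, both equations (2) read

$$y''+\Big[1-\frac{2\eta}x+\frac{2\eta}{x+h}\Big]y=0,\qquad0<x\le X.\tag{4}$$

Here $(\eta,h,X)=(\alpha,kd,kf)$ for $U$ and $(-\alpha,-kd,kd/2)$ for $V$. We normalize by $y(0)=0$ and $y'(0)=C_\eta=[2\pi\eta/(e^{2\pi\eta}-1)]^{1/2}$. The Coulomb phase is

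$$\sigma(\eta)=\frac1{2i}\ln\frac{\Gamma(1+i\eta)}{\Gamma(1-i\eta)}=-\gamma\eta+\sum_{n\ge1}\Big(\frac\eta n-\arctan\frac\eta n\Big),\tag{5}$$

where $\gamma$ is Euler's constant.

**Lemma.** *Let $k_0/4\le k\le2k_0$, $|\mathrm{Re}\,\eta|\le4\alpha_0$ and $|\mathrm{Im}\,\eta|\le1/\mathcal L$. Then $|y|+|y'|\lesssim1$ on $(0,X]$, and for $1\le x\le X$*

$$(y,y')=(\sin\theta,\cos\theta)+\tilde O(x^{-1}+\delta),\qquad\theta=x+\eta\ln(1+x/h)-\eta\ln2x+\sigma(\eta).\tag{6}$$

*Proof.* Put $x_0=\alpha_0^3$. Let $F$ be the regular Coulomb function, which solves Eq. (4) without the term containing $h$ and has the same initial data.

We first show that the Coulomb barrier does not amplify errors. Put

$$q=1-2\,\mathrm{Re}\,\eta/x,\qquad q_-=\max(-q,0),\qquad\mu=(|q|+x_0^{-2})^{1/2}.$$

For any solution of $v''+Qv=0$, the norm $\|v\|=(\mu|v|^2+|v'|^2/\mu)^{1/2}$ satisfies

$$\frac{\|v\|'}{\|v\|}\le\frac{|\mu'|}{2\mu}+\frac{|\mu^2-Q|}{2\mu}\le\frac{|\mu'|}{2\mu}+\sqrt{q_-}+\frac1{2x_0}+\frac{|Q-q|}{2\mu}.$$

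Let $Q$ be the coefficient in Eq. (4) or that of the Coulomb equation, and integrate over $[1/x_0,x_0]$. The first term contributes $O(\ln\mathcal L)$, because $\mu$ has at most two monotonic pieces and lies between powers of $\mathcal L$. The last two terms contribute $O(1)$, because $\int dx/(x\mu)=O(\ln\mathcal L)$. Propagation from $x'$ to $x>x'$ therefore amplifies $(v,v')$ by at most $\tilde O(1)\exp\int_{x'}^x\sqrt{q_-}$.

The whole barrier integral equals $\pi\max(\mathrm{Re}\,\eta,0)$, and hence $|C_\eta|\lesssim\exp(-\int_0^\infty\sqrt{q_-})$. On $(0,1/x_0]$, iteration of the Volterra equations shows that $(y,y')$ is $O(|C_\eta|)$ and differs from $(F,F')$ by $\tilde O(\delta|C_\eta|)$. Thus $|y|+|y'|\lesssim\exp(-\int_x^\infty\sqrt{q_-})$ for $x\le x_0$. Variation of constants with the source $-2\eta y/(x+h)$ now gives

$$|y-F|+|y'-F'|\lesssim\delta\qquad(x\le x_0).$$

For $x\ge x_0$ we use $F=(H^+-H^-)/2i$. The outgoing and incoming Coulomb functions satisfy

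$$(H^\pm,\mp iH^{\pm\prime})=e^{\pm i(x-\eta\ln2x+\sigma)}\big[(1,1)+O(\alpha_0^2/x)\big]$$

(Ref. [12], Secs. 33.2 and 13.7). Put $\phi=\eta\ln(1+x/h)$ and $u_\pm=H^\pm e^{\pm i\phi}$. Inserting $u_\pm$ into Eq. (4) leaves the residual

$$e^{\pm i\phi}\big[\pm2i\phi'(H^{\pm\prime}\mp iH^\pm)+(\pm i\phi''-\phi'^2)H^\pm\big]=\tilde O\Big(\frac1{x|x+h|}+\frac1{|x+h|^2}\Big).$$

Its modulus has integral $\tilde O(\delta)$ over $[x_0,X]$. The functions $u_\pm$ and their derivatives are bounded, and their Wronskian is close to $-2i$. So the coefficients of $(y,y')$ in the basis $(u_\pm,u_\pm')$ change by only $\tilde O(\delta)$ on this interval. At $x_0$ they are $\pm1/2i+\tilde O(\delta)$. This proves Eq. (6). ∎

At $x=X$ the phases of $U$ and $V$ are

$$\Theta_1=kf-\alpha\Lambda_1+\sigma(\alpha),\qquad\Theta_2=\frac{kd}2+\alpha\Lambda_2-\sigma(\alpha),\tag{7}$$

$$\Lambda_1=\ln\frac{2kfd}{d+f},\qquad\Lambda_2=\ln(2kd).$$

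Consider the rectangle $\mathcal R$ given by $k_0/4\le k\le2k_0$ and $|\alpha|\le3\alpha_0$. There $\sigma'\le\ln\mathcal L+O(1)$, so $1\le\Lambda_i-\sigma'\le C\mathcal L$. The Jacobian of $\Theta=(\Theta_1,\Theta_2)$ with respect to $(k,\alpha)$ is

$$J=\Big(f-\frac\alpha k\Big)(\Lambda_2-\sigma')+\Big(\frac d2+\frac\alpha k\Big)(\Lambda_1-\sigma')\ge\frac\tau4 .$$

The entries of the Jacobi matrix have fixed signs, so the same lower bound holds for the determinant of its average along any segment. Hence $\Theta$ is a diffeomorphism on $\mathcal R$, and any two points satisfy

$$\tau|\Delta k|+|\Delta\alpha|\lesssim|\Delta\Theta|.\tag{8}$$

*Quantization.* By the Lemma, the exact phases $\arg(y'+iy)$ at $x=X$ are continuous on $\mathcal R$ and equal $\Theta_i+\tilde O(\delta)$ for a suitable branch. The boundary conditions require them to take the values $\pi(n+\frac12)$ and $\pi l/2$ with integers $n,l$. Define $(k_{nl},\alpha_{nl})$ by

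$$\Theta_1=\pi(n+\tfrac12),\qquad\Theta_2=\pi l/2.\tag{9}$$

Away from the edge of $\mathcal R$, Eq. (8) and Brouwer's fixed point theorem give an exact mode near each solution of Eq. (9). It is unique, because $n$ and $l$ fix its node numbers. Conversely, Eq. (8) gives a solution of Eq. (9) near each exact mode. Corresponding points satisfy

$$\tau|k_j-k_{nl}|+|\alpha_j-\alpha_{nl}|\lesssim\delta,\qquad g_z(\mathbf x_2)=(-1)^{l+1}g_z(\mathbf x_1).\tag{10}$$

*Normalization.* Equation (6) gives $\int_0^Xy^2dx=\frac X2[1+\tilde O(\delta)]$. Differentiating Eq. (4) with respect to $\eta$ gives

$$2\int_0^Xy^2\Big(\frac1x-\frac1{x+h}\Big)dx=\big[y\,\partial_\eta y'-y'\partial_\eta y\big]_{x=X}=-\partial_\eta\theta(X)+\tilde O(\delta).$$

In the last step we applied Cauchy's estimate, on a disk of radius $1/\mathcal L$, to the remainder in Eq. (6). Equation (3) now yields $\mathcal N=\frac\pi2J[1+\tilde O(\delta)]$, and therefore

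$$g_z(\mathbf x_1)^2=\frac{k^2w(\alpha)}{2\pi J}\,[1+\tilde O(\delta)],\qquad w(\alpha)=C_\alpha^2C_{-\alpha}^2=\Big(\frac{\pi\alpha}{\sinh\pi\alpha}\Big)^2.\tag{11}$$

*Large separation constants.* It remains to bound the modes with $|k-k_0|\le k_0/2$ and $|\alpha|>\alpha_0$. Multiplying Eqs. (2) by $U$ and $V$ and integrating shows that

$$-kd/8\le\alpha\le kf(f+d)/2d .$$

By Sturm comparison, the node numbers are then bounded by a power of $k_0\tau$, and so is the number of these modes.

One of the two functions, $Y=U$ for $\alpha>0$ and $Y=V$ for $\alpha<0$, obeys $Y''\ge k^2Y$ on $0<r\le\alpha_0/2k$. Consequently $Y'(0)^2\le Ck^3e^{-\alpha_0}\int Y^2dr$. The other obeys $Y\ge Y'(0)r/2$ for $kr\le1/[C(1+|\alpha|)]$, so that $Y'(0)^2\le Ck^3(1+|\alpha|)^3\int Y^2dr$. Finally $\mathcal N\ge(4\pi/d)\int U^2\int V^2$. For $C_0$ large enough these estimates give

$$\sum_{|\alpha_j|>\alpha_0}c_{aj}^2\le\Gamma_0k_0(k_0\tau)^Ce^{-\alpha_0}\le\delta^2\,\Gamma_0/\tau.\tag{12}$$

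## IV. Photon path representation with an error bound

We label photon paths by $N=(N_1,N_2)\in\mathbb Z^2$ and assign them the delays $T_N=2N_1f+N_2d$. Their weights are built from the real functions

$$P_j(y)=\frac3\pi\int_{-\infty}^\infty w(\alpha)\,e^{2i[\alpha y+j\sigma(\alpha)]}\,d\alpha,\qquad P_0(0)=1.\tag{13}$$

Let $P_j^\chi$ denote the same integral with the extra factor $\chi^2(\alpha/2\alpha_0)$. It differs from $P_j$ by $O(e^{-\alpha_0})$. Define

$$A_N(s)=(-1)^{N_1+N_2}\frac{\Gamma_0}{2\pi}\int dk\,\frac{k^3}{k_0^3}\,\chi^2\Big(\frac{k-k_0}B\Big)\frac{e^{ikT_N}P^\chi_{N_1-N_2}(N_2\Lambda_2-N_1\Lambda_1)}{s+i(k-k_0)}.\tag{14}$$

**Theorem 1.** *Let $b^{\rm sc}_a(t)$ be the amplitudes obtained from Eq. (1) when $A^{11}$ is replaced by the sum of $A_N$ over even $N_2$, and $A^{12}$ by the sum over odd $N_2$. If $\varepsilon$ is below an absolute constant, then for every shape, every $\Gamma_0$ and all $t\ge0$,*

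$$|b_a(t)-b_a^{\rm sc}(t)|\le\varepsilon\,\frac t\tau\Big(1+\tau\sqrt{\Gamma_0B}\Big).\tag{15}$$

*Proof.* We compare $\hat H$ with a Hamiltonian whose mode sums can be evaluated exactly. First multiply each coupling by $\chi(\alpha_j/2\alpha_0)$. By Eq. (12) this changes $\hat H$ by $O(\delta\sqrt{\Gamma_0B})$ in operator norm. By Eq. (11) the couplings of atom 1 are now $G(k_j,\alpha_j)[1+\tilde O(\delta)]$, where

$$G(k,\alpha)=\Big(\frac{3\Gamma_0k^3w(\alpha)}{4k_0^3J}\Big)^{1/2}\chi\Big(\frac{k-k_0}B\Big)\chi\Big(\frac\alpha{2\alpha_0}\Big).$$

Next, for the modes on or next to the support of $G$, replace $k_j$ by $k_{nl}$. Replace the couplings of atom 1 by $G(k_{nl},\alpha_{nl})$, and those of atom 2 by $(-1)^{l+1}G(k_{nl},\alpha_{nl})$. Call the result $\hat H^{\rm sc}$.

The quantities $G$, $\partial_\alpha G$ and $\tau^{-1}\partial_kG$ are all $\tilde O(\sqrt{\Gamma_0/\tau})$. So by Eq. (10) each coupling changes by $\tilde O(\delta\sqrt{\Gamma_0/\tau})$ and each frequency by $\tilde O(\delta/\tau)$.

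Equation (7) gives $|d\,\Theta_1/2-f\Theta_2|\lesssim\tau$. The lattice points concerned thus lie in a strip of width $\tilde O(1)$ and length $\tilde O(B\tau)$, and there are $\tilde O(B\tau)$ of them. Altogether

$$\|\hat H-\hat H^{\rm sc}\|\lesssim\delta\big(\tau^{-1}+\sqrt{\Gamma_0B}\big).$$

Both Hamiltonians are self-adjoint, so their time evolution operators differ by at most $t$ times this norm. This gives the bound (15) for the amplitudes generated by $\hat H^{\rm sc}$.

It remains to identify these amplitudes. For a smooth function $\Phi$ with compact support inside $\mathcal R$, Poisson summation over the lattice (9) gives

$$\sum_{n,l}\Phi(k_{nl},\alpha_{nl})=\frac2{\pi^2}\sum_{N_2\ \rm even}(-1)^{N_1+N_2}\iint J\,\Phi\,e^{2i(N_1\Theta_1+N_2\Theta_2)}dk\,d\alpha ,$$

where $N_1$ runs over all integers and the series converges absolutely. The factor $(-1)^{l+1}=-e^{2i\Theta_2}$ turns the right side into the same sum over odd $N_2$. For $\Phi=G^2/[s+i(k-k_0)]$ the Jacobian cancels, and we obtain Eq. (14). ∎

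As in Ref. [4], expanding Eq. (1) in powers of the $A_N$ with $N\neq0$ produces sequences of emission, propagation and reabsorption.

For $\Gamma_0$ and $B$ of order $1/\tau$, Theorem 1 covers a number of transits of order $k_0\ell$, up to logarithms. For a fixed shape and the largest bandwidth $B=k_0/2$, it still covers about $(k_0\tau)^{1/2}$ transits. The proof also bounds the error of the whole state vector, including its photon part.

The weights of Refs. [3–5] correspond, for $k\ell\gg1$, to the linearization $\sigma(\alpha)\to-\gamma\alpha$. This replaces $P_j(y)$ by $P_0(y-j\gamma)$, where

$$P_0(y)=3\,\frac{y\coth y-1}{\sinh^2y}.$$

For the geometric optical paths, $j=0$, this changes nothing. For $j\neq0$ the error does not vanish at short wavelengths. The linearized weight reaches 1 for every $j$, whereas

$$\sup_y|P_j(y)|\le C|j|^{-1/3}.\tag{16}$$

To see this, note that Eq. (5) gives $\sigma'''(0)=2\zeta(3)\ne0$ and $|\sigma''|\ge2|\alpha|/(1+\alpha^2)^2$. Apply van der Corput's third derivative estimate near $\alpha=0$ and his second derivative estimate on unit intervals elsewhere [13]. The exponential decay of $w$ makes the resulting bounds summable.

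## V. Exact spontaneous decay rate in a parabolic cavity

For $d\to\infty$ the cavity becomes a paraboloid, and no short-wavelength assumption is needed. Let $L_n$ denote the Laguerre polynomials and put $\Pi_n(x)=\frac12[L_n(-x)+L_{n-1}(-x)]$.

**Theorem 2.** *For every $u=k_0f>0$, the golden rule decay rate of an axial dipole at the focus is*

$$\frac{\Gamma_{\rm par}}{\Gamma_0}=1+12\,\mathrm{Re}\Big[e^{2iu}\sum_{n=1}^\infty n\int_0^\infty dv\,e^{-v}\,\frac{\frac14+n/(v-2iu)}{\Pi_n(v-2iu)^2}\Big].\tag{17}$$

*The series converges absolutely, and for $u\to\infty$*

$$\frac{\Gamma_{\rm par}}{\Gamma_0}=1-\frac{3\cos2u}{u^2}-\frac{3\sin2u}{u^3}+O(u^{-4}).\tag{18}$$

*Proof.* We compute the field of a classical dipole, first at imaginary frequency $k=i\kappa$ with $\kappa>0$. The distance from the focus is $R=r_1+r_2$, and the mirror is the surface $r_1=f$. In free space, $\rho$ times the magnetic field is proportional to

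$$Q_0=r_1r_2(1+\kappa R)e^{-\kappa R}/R^3 .$$

With $x_i=2\kappa r_i$, the products $U_n(x_1)V_n(x_2)$ and $W_n(x_1)V_n(x_2)$ solve the separated equations, where

$$V_n=xe^{-x/2}L^{(1)}_{n-1}(x),\qquad U_n=\frac xne^{x/2}L^{(1)}_{n-1}(-x),\qquad W_n=xe^{-x/2}\int_0^\infty e^{-xv}\Big(\frac v{1+v}\Big)^ndv .$$

The generating function of the Laguerre polynomials gives

$$\sum_{n\ge1}W_n(x_1)V_n(x_2)=x_1x_2e^{-\kappa R}\int_0^\infty v(1+v)e^{-2\kappa Rv}dv=\frac{Q_0}\kappa .$$

The derivative of the total field with respect to $r_1$ must vanish on the mirror. With $x_f=2\kappa f$, the reflected field is therefore

$$-\kappa\sum_nU_n(x_1)V_n(x_2)\,\frac{W_n'(x_f)}{U_n'(x_f)} .$$

This series converges, because $U_n(x_1)\le x_fU_n'(x_f)$, $|V_n(x_2)|\le nx_2$, and $W_n'(x_f)$ decays faster than any power of $n$. Near the focus it equals $4\kappa^3r_1r_2\,S$ to leading order, with $S=-\sum_n nW_n'(x_f)/U_n'(x_f)$.

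The corresponding regular term of $Q_0$ is $\kappa^3r_1r_2/3$, and the singular terms are real at real frequency. The decay rate is proportional to the imaginary part of the electric field at the source. Hence $\Gamma_{\rm par}/\Gamma_0=1+12\,\mathrm{Re}\,S$, with $S$ continued to $\kappa=-ik_0$.

Both $U_n$ and $W_n$ satisfy $y''=(\frac14+n/x)y$, and $W_nU_n'-W_n'U_n=1$. It follows that

$$\Big(\frac{W_n'}{U_n'}\Big)'=\frac{\frac14+n/x}{U_n'^2},\qquad U_n'=e^{x/2}\Pi_n .$$

Integrating from $x_f$ to infinity gives the expression in square brackets in Eq. (17), with $-2iu$ replaced by $x_f$.

To justify the continuation, note that Rolle's theorem, applied to $V_n$, gives $\Pi_n(x)=\prod_{i=1}^n(1+x/z_i)$ with all $z_i>0$. The coefficient of $x^m$ in $\Pi_n$ is at least $\binom nm/(2\,m!)$. For $\mathrm{Re}\,x\ge0$ and $m\le n$, the Cauchy–Schwarz inequality therefore yields

$$|\Pi_n(x)|^2\ge\prod_i\Big(1+\frac{|x|^2}{z_i^2}\Big)\ge\binom nm\frac{|x|^{2m}}{4\,m!^2}.\tag{19}$$

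With $m=4$ this shows that the series converges locally uniformly for $\mathrm{Re}\,\kappa\ge0$, $\kappa\ne0$. This proves Eq. (17).

Equation (19) also shows that the terms $n\ge2$ sum to $O(u^{-4})$. For $n=1$ and $x=v-2iu$, the fraction in the integrand is $(1+4/x)/(x+2)^2=x^{-2}+O(x^{-4})$. Its integral against $e^{-v}$ is $-1/(4u^2)+i/(4u^3)+O(u^{-4})$, which gives Eq. (18). ∎

Unlike the exact mode sum of Ref. [3], Eq. (17) involves no roots of a quantization condition. For large $u$ the semiclassical formula of Refs. [3,4] gives instead

$$1-6e^{-2\gamma}(\ln2u+\gamma-1)\,\frac{\cos2u}{u^2}+\dots$$

Its deviation from the free-space rate is thus too large by a factor that diverges like $\ln u$.

That formula also contains harmonics $\cos2Mu$ with $M\ge2$, attributed to repeated bounces between atom and vertex. By Eq. (19) with arbitrary $m$, the sum in Eq. (17) has an asymptotic expansion in pure powers of $1/u$. So these harmonics are absent from the exact rate at every order in $1/u$.

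## VI. Time evolution of the excitation and diffractive resonances

We return to the ellipsoid. Equation (14) suggests that a path contributes whenever $N_2\Lambda_2-N_1\Lambda_1$ stays bounded. This can happen for $N_1\ne N_2$, because $\Lambda_2-\Lambda_1=\ln(1+d/f)$ can be comparable to $\Lambda_1$.

Fix coprime integers $m_1\ge m_2\ge1$ and put $T=2m_1f+m_2d$. Consider a sequence of cavities with $k_0\ell\to\infty$ and

$$(m_2\Lambda_2-m_1\Lambda_1)\big|_{k=k_0}\to y,\qquad k_0T+\pi(m_1+m_2)\to\vartheta\pmod{2\pi}.$$

If $m_1=m_2=1$, assume $y>0$. Keep $\Gamma_0T$ fixed, and choose the bandwidth so that $BT\to\infty$, $B/k_0\to0$ and $\varepsilon\sqrt{BT}\to0$. This is possible because $\mathcal L=O(\ln k_0\ell)$ along such a sequence.

**Theorem 3.** *Uniformly for bounded $t/T$, the exact amplitudes converge to the solution of*

$$\dot b_a(t)=-\frac{\Gamma_0}2b_a(t)-\Gamma_0\sum_{1\le M\le t/T}e^{iM\vartheta}\,P_{M(m_1-m_2)}(My)\,b_{a+Mm_2}(t-MT),\tag{20}$$

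*with $b_1(0)=1$ and $b_2(0)=0$. The atom index is taken modulo 2.*

*Proof.* By Theorem 1 it suffices to treat $b_a^{\rm sc}$. Fix $sT$ with positive real part; constants may now depend on $sT$, $y$, $m_1$ and $m_2$. Put $\Lambda=\Lambda_1(k_0)$, so that $\mathcal L=O(\Lambda)$, and $\nu=m_1N_2-m_2N_1$. The phase $\Psi=2N_1\Theta_1+2N_2\Theta_2$ in Eq. (14) satisfies

$$\partial_\alpha\Psi=\frac{2\nu\Lambda}{m_2}+O(|N|\ln\mathcal L),\qquad\partial_k\Psi=T_N+\frac{2\alpha(N_2-N_1)}k .$$

Its higher $\alpha$ derivatives are $O(|N|)$. We divide the paths $N\ne0$ into two classes.

If $|\nu|\ge|N|\Lambda^{-1/2}$, then $|\partial_\alpha\Psi|\ge|\nu|\Lambda/C$. We integrate by parts three times in $\alpha$. The $k$ integral costs a factor $O(\mathcal L)$, so $|A_N|\le C\Gamma_0|\nu|^{-3}\Lambda^{-2}$. There are $O(|\nu|\Lambda^{1/2})$ such paths for each $\nu$. The whole class therefore contributes $O(\Gamma_0\Lambda^{-3/2})$.

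If $|\nu|<|N|\Lambda^{-1/2}$, then $N$ is almost parallel to $\pm(m_1,m_2)$, and $|\partial_k\Psi|\ge|N|T/C$. Three integrations by parts in $k$ give $|A_N|\le C\Gamma_0|N|^{-3}$. The paths of this class with $\nu\ne0$ have $|N|>\Lambda^{1/2}$ and contribute $O(\Gamma_0\Lambda^{-1/2})$.

Only the paths $N=M(m_1,m_2)$ remain, and their sum is dominated by a convergent series. For each of them we may replace $k$ by $k_0$ in $k^3P^\chi$, at a cost $O(\Gamma_0B/k_0)$. The remaining integral is

$$\int\frac{d\Delta}{2\pi}\,\frac{\chi^2(\Delta/B)\,e^{i\Delta MT}}{s+i\Delta}.$$

It tends to $e^{-sMT}$ for $M>0$, to $\frac12$ for $M=0$, and to $0$ for $M<0$. Thus $\tilde b^{\rm sc}_\pm(s)$ converges pointwise to the Laplace transform determined by Eq. (20).

Now $\tilde b^{\rm sc}_\pm$ is the Stieltjes transform of the spectral probability measure of $\hat H^{\rm sc}$ in the state $(|1\rangle\pm|2\rangle)/\sqrt2$. The limit behaves as $1/s$ for $s\to+\infty$, so no mass escapes and these measures converge weakly. Their Fourier transforms $b^{\rm sc}_\pm(t)$ then converge uniformly for bounded $t/T$. ∎

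The case $(m_1,m_2)=(1,1)$ is a cavity of fixed shape, with $y=\ln(1+d/f)$. Here Theorem 3 proves the geometric optical result of Refs. [4,5]. For $d\gg f$ its transfer amplitude $P_0(y)\simeq12(f/d)^2\ln(d/f)$ is small.

All other cases are purely diffractive. The simplest is $(m_1,m_2)=(2,1)$, for which

$$d\simeq2e^y\,k_0f^2,\qquad T=d+4f,\qquad d/f\to\infty .$$

For $T\le t<3T$, Eq. (20) gives

$$|b_2(t)|^2=P_1(y)^2\,\Gamma_0^2(t-T)^2e^{-\Gamma_0(t-T)}.\tag{21}$$

For $\Gamma_0T>1$ the maximum in this interval is $4e^{-2}P_1(y)^2$. Perfect imaging of one dipole onto the other would give $4e^{-2}$.

We now show that $P_1$ comes close to 1. Let $\langle\cdot\rangle$ denote the average with the probability density $3w(\alpha)/\pi$. Then

$$P_1(y)=\langle\cos2(\alpha y+\sigma)\rangle\ge1-2\big\langle\alpha^2(y+\sigma/\alpha)^2\big\rangle .$$

By Eq. (5),

$$\frac{\sigma(\alpha)}\alpha=-\gamma+\sum_{n\ge1}\frac1n\int_0^1\frac{(\alpha v/n)^2}{1+(\alpha v/n)^2}\,dv .$$

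This function is even. Since $2x/(1+x^2)^2\le3\sqrt3/8$, its derivative is bounded by $\frac12\zeta(2)\cdot3\sqrt3/8=\sqrt3\pi^2/32$. The integrals $\int_0^\infty x^n\sinh^{-2}x\,dx=2^{1-n}n!\,\zeta(n)$ give

$$\langle\alpha^2\rangle=\frac15,\qquad\langle|\alpha|^3\rangle=\frac{45\zeta(5)}{\pi^5},\qquad\langle\alpha^4\rangle=\frac17 .$$

Choose $\alpha_*=5\langle|\alpha|^3\rangle\approx0.7624$ and $y_*=-\sigma(\alpha_*)/\alpha_*\approx0.39$. Then

$$P_1(y_*)\ge1-\frac{3\pi^4}{512}\big\langle\alpha^2(|\alpha|-\alpha_*)^2\big\rangle=1-\frac{3\pi^4}{512}\Big(\frac17-\frac{\alpha_*^2}5\Big)>0.984.\tag{22}$$

Hence, for $d=2e^{y_*}k_0f^2\approx3k_0f^2$ and $k_0f\to\infty$, **the second atom is excited with probability above 0.52, which is more than 96% of the ideal value $4e^{-2}$.** In the same limit the geometric optical probability tends to zero.

The physical reason becomes visible in the Mellin convolution

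$$P_1(y)=\frac3\pi\int\Gamma(1+i\alpha)^3\,\Gamma(1-i\alpha)\,e^{2i\alpha y}d\alpha=6\beta^2\int_0^\infty\frac{x^3K_0(\beta x)}{(1+x^2)^2}\,dx,\qquad\beta=2e^{-y}.$$

This is the normalized overlap of the collimated dipole beam $x/(1+x^2)^2$, where $x=\rho/2f$, with its own Hankel transform. At the resonance the beam arrives at the far end with the width it had initially, as in a confocal resonator [14]. The mirror there then focuses it onto the second atom.

The same amplitude $P_1(y_*)$ governs the transfer at every resonance $(m_2+1,m_2)$ with odd $m_2$. These occur at the smaller elongations $d/f\simeq(2e^{y_*}k_0f)^{1/m_2}$.

The paths responsible are present in linearized form in Ref. [5], but are dropped there in the short-wavelength limit. Keeping them in that form would not suffice either. At $y=\gamma$ it would assign the weight 1 to every echo in Eq. (20), whereas by Eq. (16) the true weights tend to zero.

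## VII. Conclusion

Keeping the full Coulomb phase turns the photon path representation of an ellipsoidal cavity into a controlled approximation, with the error bound (15). For a parabolic cavity the decay rate is given exactly by Eq. (17). These results confirm the geometric optical limit for cavities of fixed shape and correct the diffractive terms of the earlier theory. They also show that strong elongation need not prevent efficient transfer of an excitation.

We have assumed axial dipoles, ideal walls and the rotating-wave approximation, as in the earlier work. The constants in Eq. (15) have not been evaluated, so for ellipsoids of the size of a wavelength we make no claim.
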